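\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3.2cm]{geometry}

\allowdisplaybreaks[2]

\newcommand{\R}{\mathbb{R}}
\newcommand{\SK}{\mathcal{K}}
\newcommand{\IP}[2]{\left<#1,#2\right>}
\newcommand{\vn}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Energy thresholds on parallel lines]{Energy thresholds for curve diffusion and free elastic flows on parallel lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53E40, 35K55}

\begin{abstract}
We study immersed plane curves that meet two parallel lines at right angles and
move by the curve diffusion flow or the free elastic flow. For the curve
diffusion flow we find, for every initial length, the exact level of bending
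energy below which all solutions converge to a line segment. In particular
$L\int k^2\,ds\le\pi^2$ is sufficient and $\pi^2$ is optimal; the previous
constant was $2\pi/9$. For the free elastic flow with winding number zero we
raise the known level from $3.923\pi$ to $3.98\pi$, and prove that the
conjectured level $4\pi$ is false.
\end{abstract}
\maketitle

\section{Introduction}

The curve diffusion flow, which goes back to Mullins \cite{Mullins}, and the
free elastic flow are two basic fourth-order motions of plane curves. Neither
has a maximum principle. Global results therefore tend to say that the flow
converges provided some scale-invariant energy starts below a given level (see
for example \cite{W13}), and the best level is seldom known. This paper
concerns the best level in the free boundary problem of G.~Wheeler and
V.-M.~Wheeler \cite{WW}.

Let $e=(|e|,0)$ with $|e|>0$, and take as supporting lines
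$\eta_1=\{0\}\times\R$ and $\eta_2=\eta_1+e$. For a smooth immersion
$\gamma=(\gamma^1,\gamma^2):[-1,1]\to\R^2$ we write $s$ for arc-length,
$\tau=(\cos\theta,\sin\theta)$ for the tangent, $\nu=(-\sin\theta,\cos\theta)$
for the normal and $k=\theta_s$ for the curvature. We call $\gamma$
\emph{admissible} if
\[
\gamma(-1)\in\eta_1\,,\quad \gamma(1)\in\eta_2\,,\quad
\IP{\nu}{e}(\pm1)=0\,,\quad k_s(\pm1)=0\,.
\]
The two flows are families of admissible curves with $\partial_t\gamma=-F\nu$,
where
\begin{itemize}
\item[(CD)] $F=k_{ss}$ for the curve diffusion flow;
\item[(FE)] $F=k_{ss}+\frac12k^3$ for the free elastic flow.
\end{itemize}
Besides the length $L$ we use the quantities
\[
E=\int_\gamma k^2\,ds\,,\qquad K=LE\,,\qquad
D=L-|e|=\int_\gamma(1-\cos\theta)\,ds\,,\qquad
\omega=\frac1{2\pi}\int_\gamma k\,ds\,.
\]
Our $E$ carries no factor $\frac12$. Both $K$ and $DE$ are scale-invariant.

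An admissible curve is \emph{untwisted} if $\theta$ can be chosen to vanish at
both endpoints, and \emph{twisted} otherwise. The boundary values of $\theta$
lie in $\pi\mathbb Z$, so this property and the winding number $\omega$ are
preserved by both flows. We say that a solution \emph{straightens} if it exists
for all time and converges exponentially fast in $C^\infty$ to a segment
parallel to $e$. Our starting point is the following.

\begin{thm}[{\cite[Theorems 1.1, 1.2 and 1.4]{WW}}]
\label{TMww}
For each admissible $\gamma_0$, each of (CD) and (FE) has a unique solution on
a maximal interval $[0,T)$. If $T<\infty$ then
$\vn{\gamma}_\infty+\vn{k_s}_2$ is unbounded. The solution to (CD) straightens
if $K(\gamma_0)<2\pi/9$, and the solution to (FE) straightens if
$K(\gamma_0)\le\pi$.
\end{thm}

\subsection{Curve diffusion flow}

Small-energy theorems of this type have since been proved for flows of higher
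order \cite{MWW} and in cones \cite{GM}. We know of no improvement of the
constant $2\pi/9\approx0.70$ for (CD) itself. Our main theorem gives the
optimal condition in terms of $|e|$, $L$ and $E$. For $\alpha\in(0,1)$ set
\[
\SK(\alpha)=\max_{0\le a\le1}\frac{I(a)^2}{1-a\alpha}\,,\qquad
I(a)=\int_0^\pi\sqrt{1-a\cos\theta}\,d\theta\,,
\]
and set $\SK(1)=\infty$.

\begin{thm}
\label{TMcd}
(i) Let $\gamma_0$ be an admissible curve of length $L_0$ with
\begin{equation}
\label{EQhyp}
K(\gamma_0)<\SK\big(|e|/L_0\big)\,.
\end{equation}
Then the solution to (CD) straightens, and the limiting segment lies at height
$|e|^{-1}\int_{\gamma_0}\gamma_0^2\cos\theta\,ds$.

(ii) For every $L_0>|e|$ there is an admissible curve of length $L_0$ with
equality in \eqref{EQhyp} for which the solution to (CD) has $T<\infty$.
\end{thm}

\begin{cor}
\label{CYcd}
The solution to (CD) straightens if the initial curve satisfies
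\[
L\int_\gamma k^2\,ds\le\pi^2\qquad\text{or}\qquad
(L-|e|)\int_\gamma k^2\,ds\le8\,.
\]
Neither constant can be increased.
\end{cor}

The second condition admits curves with $K$ arbitrarily large. Theorem
\ref{TMcd} is deduced from the next result, which treats the two topological
cases separately.

\begin{thm}
\label{TMclasses}
Let $\gamma$ be a solution to (CD).

(i) If $\gamma_0$ is untwisted and $DE(\gamma_0)<17/2$, then $\gamma$
straightens.

(ii) If $\gamma_0$ is twisted, then $T\le(L_0^6-|e|^6)/(6\pi^4|e|^2)$.
\end{thm}

The idea is to follow $E^{-1}-\frac2{17}D$ along the flow instead of $K$, and
to estimate its derivative separately on each arc where $k$ has a sign. The
functional $D$ is the direction energy used by Miura and Rupp \cite{MR} for
flows of complete curves. Bounding the tangent angle by $DE$ is a device from
the theory of phase transitions, applied to elastic curves in \cite{Miura}.

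\begin{rmk}
The problem of locating the limit was raised in \cite{WW}. For (CD) the answer
comes from the familiar conservation of area. Theorem \ref{TMclasses}(ii) shows
that every solution to the exterior problem of \cite{WW} becomes singular. It
says nothing about the shape of the singularity conjectured there.
\end{rmk}

\begin{rmk}
The extremal curves in Theorem \ref{TMcd}(ii) are arcs of elasticae with
$\omega=\frac12$. We do not claim that $17/2$ is optimal among untwisted
curves.
\end{rmk}

\subsection{Elastic flow}

Apart from segments, the equilibria of (FE) consist of $j\ge1$ half-periods of
Euler's rectangular elastica, and have $K=4\pi j^2$. It was suggested in
\cite{WW} that when $\omega=0$ the first of these determines the optimal level.
(Its energy is given there as $4\pi^2$; the correct value is $4\pi$, see
\cite{DGNWW}.)

The best result to date is due to Deckelnick, Grunau, N\"urnberg, Wheeler and
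Wheeler \cite{DGNWW}. They prove that the flow straightens if $\omega=0$ and
$K\le3.923\pi$. Up to rounding, this is the largest level below which length is
always decreasing, so their method goes no further. They also find a curve with
$K<4\pi$ at which $K$ increases, and give numerical evidence that its flow
diverges. We improve the sufficient condition and disprove the conjecture.

\begin{thm}
\label{TMfe}
(i) If $\gamma_0$ is admissible with $\omega=0$ and $K(\gamma_0)\le3.98\pi$,
then the solution to (FE) straightens.

(ii) There is an admissible graph $\gamma_0$ with $K(\gamma_0)<4\pi$ for which
the solution to (FE) does not straighten. From some time onwards it is never a
graph, and its length is unbounded.
\end{thm}

In the normalisation $K/2$ of \cite{DGNWW}, the optimal level was known to lie
in $[1.9615\pi,2\pi]$, and Theorem \ref{TMfe} places it in $[1.99\pi,2\pi)$.
Its exact value remains open.

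For (i) we allow the length to grow and show that the dissipation of $E$
outweighs this growth. Novaga \cite{Novaga} proves monotonicity of $K$ for
closed curves near a circle by expanding about constant curvature. Here we use
amplitude and phase variables adapted to the equation $k_{ss}+\frac12k^3=0$.
For (ii) we show that the gradient of $K$ at the rectangular elastica is not
parallel to the unstable direction, and then trap the flow behind an energy
barrier.

\section{Evolution equations and auxiliary inequalities}

Under a variation with velocity $v\nu$ we have
\begin{equation}
\label{EQvar}
\delta\,ds=-kv\,ds\,,\qquad \delta\theta=v_s\,,\qquad \delta k=v_{ss}+k^2v\,,
\qquad \delta\partial_s=\partial_s\delta+kv\,\partial_s\,.
\end{equation}
Solutions to either flow are smooth for $t>0$, and all odd derivatives of $k$
then vanish at the endpoints \cite[Lemma 2.6]{WW}. Integration by parts gives
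\begin{align}
\label{EQevocd}
L'&=-\vn{k_s}_2^2\,,& E'&=\int_\gamma\big(3k^2k_s^2-2k_{ss}^2\big)\,ds
&&\text{along (CD)}\,,\\
\label{EQevofe}
L'&=\int_\gamma kF\,ds=\tfrac12\vn{k}_4^4-\vn{k_s}_2^2\,,& E'&=-2\vn{F}_2^2
&&\text{along (FE)}\,.
\end{align}

We need Wirtinger's inequality with a weight.

\begin{lem}
\label{LMwirt}
Let $J$ be a compact interval, let $u\in C^1(J)$, and let $w\in C^0(J)$ be
positive in the interior of $J$. If $u$ vanishes at both ends of $J$, or if
$\int_Juw\,ds=0$, then
\[
\int_Ju^2w\,ds\le\frac1{\pi^2}\Big(\int_Jw\,ds\Big)^2\int_J\frac{u_s^2}{w}\,ds\,.
\]
If $u$ vanishes at one end, the same holds with $4/\pi^2$ in place of $1/\pi^2$.
\end{lem}
\begin{proof}
In the variable $\int w\,ds$ these are the classical inequalities.
\end{proof}

\begin{lem}
\label{LMbounds}
Suppose that $L$ and $E$ are bounded along a solution to (CD) or (FE). Then
$T=\infty$, and every derivative of $k$ is uniformly bounded for $t\ge1$.
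\end{lem}
\begin{proof}
As in \cite[Lemma 3.7]{WW}, the interpolation inequality
\cite[Proposition 2.5]{DKS} yields
\[
\frac{d}{dt}\vn{k_{s^l}}_2^2+\vn{k_{s^{l+2}}}_2^2\le C_l\qquad(l\ge1)\,,
\]
where $C_l$ depends only on $l$, $|e|$ and the bounds for $L$ and $E$. By Lemma
\ref{LMwirt} the second term dominates $(\pi/L)^4\vn{k_{s^l}}_2^2$. Hence $k$
and all its derivatives are bounded on $[t_0,T)$ for each $t_0\in(0,T)$. So is
the speed, and Theorem \ref{TMww} rules out $T<\infty$.
\end{proof}

\begin{lem}
\label{LMangle}
Let $\gamma$ be admissible with $\omega=0$. If $\gamma$ is untwisted, then
$K\ge2\pi^2(1-|e|/L)$. If $\gamma$ is twisted, then $K\ge2\pi^2$ and $DE\ge16$.
\end{lem}
\begin{proof}
We may assume that $\theta$ takes the same value $\theta_0\in\{0,\pi\}$ at both
ends. The bounds for $K$ follow from
\[
L-|e|\cos\theta_0=\int_\gamma\big(1-\cos(\theta-\theta_0)\big)\,ds
\le\frac12\int_\gamma(\theta-\theta_0)^2\,ds\le\frac{LK}{2\pi^2}\,.
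\]
If $\theta_0=\pi$, then $|\theta-\pi|>\pi/2$ somewhere, because
$\int_\gamma\cos\theta\,ds>0$. Thus
\[
\sqrt{DE}\ge\int_\gamma|\theta_s|\sqrt{1-\cos\theta}\,ds
\ge2\int_{\pi/2}^{\pi}\sqrt{1-\cos\theta}\,d\theta=4\,.\qedhere
\]
\end{proof}

The next inequality is proved in \cite[Theorem 2]{DGNWW} with the essentially
sharp constant $0.162278$. A weaker constant suffices for us and has a short
proof.

\begin{lem}
\label{LMquartic}
If $u\in H^1(0,L)$ has mean zero, then
$\vn{u}_4^4\le0.167\,L\vn{u}_2^2\vn{u_s}_2^2$.
\end{lem}
\begin{proof}
We may assume that $L=\pi$ and that $u=\sum_{n\ge1}a_n\cos ns$ is a finite sum
with $\sum a_n^2=1$. Then
\[
\frac1\pi\int_0^\pi u^4\,ds=\frac38\sum_n\Big(\sum_{i+j=n}a_ia_j\Big)^2
+\frac12\sum_n\sum_{i+j+l=n}a_ia_ja_la_n\,.
\]
By Cauchy--Schwarz, the first sum is at most
$\sum_{i,j}(i+j-1)a_i^2a_j^2=\sum_n(2n-1)a_n^2$. In the second we use
$\frac12|a_ia_ja_la_n|\le\frac n{81}a_i^2a_j^2a_l^2+\frac{81}{16n}a_n^2$. This
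gives
\[
\frac1\pi\int_0^\pi u^4\,ds\le\sum_n
\Big(\frac38(2n-1)+\frac n{27}+\frac{81(n-1)(n-2)}{32n}\Big)a_n^2
\le\frac{89}{216}\sum_nn^2a_n^2\,.
\]
In the last step the coefficients differ by
$(n-1)(356n^2-2511n+4374)/(864n)$. The quadratic factor is positive at $n=3$
and $n=4$ and has its vertex between them, so it is positive at every integer.
The lemma follows, with constant $89/(54\pi^2)<0.167$.
\end{proof}

We close the section with some facts about the lemniscatic cosine $c=c(\psi)$,
the solution of $\ddot c=-2c^3$, $c(0)=1$, $\dot c(0)=0$. It is even, decreases
from $1$ to $0$ on $[0,\varpi/2]$, and satisfies
\[
\dot c^2=1-c^4\,,\qquad c(\psi+\varpi)=-c(\psi)\,,\qquad
\varpi=2\int_0^1\frac{dx}{\sqrt{1-x^4}}=2.6220575\ldots
\]
Write $\av{\cdot}$ for the average over $[0,\varpi]$. Euler's relation between
the two lemniscatic integrals says that
\[
\mu:=\av{c^2}=\pi/\varpi^2=0.4569465\ldots
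\]
The derivatives of $c\dot c$ and $c^3\dot c$ are $1-3c^4$ and $3c^2-5c^6$, so
$\av{c^4}=\frac13$ and $\av{c^6}=\frac35\mu$. Define
\[
Z(\psi)=\int_0^\psi(c^2-\mu)\,,\qquad W=c^3-\mu c-\dot cZ\,,\qquad
h=(W-0.41c)^2\,.
\]
Then $Z$ vanishes at all multiples of $\varpi/2$, and $W$ has the same
symmetries as $c$.

\begin{lem}
\label{LMlemn}
(a) $W=gc$ with $0\le g\le1-\mu$, and $h\le0.02$.

(b) $\av{h}\le0.00841$.

(c) There is a multiple $c_1$ of $\cos\pi\sigma$ such that, in
$L^2((0,1),d\sigma)$, we have $\vn{c_1}\ge0.675$ and
$\vn{c(\varpi\sigma)-c_1}\le0.031$.
\end{lem}
\begin{proof}
(a) It is enough to work on $[0,\varpi/2]$. Put $z=c^2$ and $B=-c\dot c/(1+z)$,
so that $\dot B=1+z-2/(1+z)$ and
\[
\dot B-\dot Z=1+\mu-\frac2{1+z}\,,\qquad
\dot Z-\mu\dot B=z\Big(1-\mu-\frac{2\mu}{1+z}\Big)\,.
\]
As $z$ is decreasing, each of these can change sign only from positive to
negative. Both $B$ and $Z$ vanish at the ends, so $\mu B\le Z\le B$. Since
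$-\dot cB=c-c^3$, we obtain $(1-\mu)c^3\le W\le(1-\mu)c$. It follows that
$-0.138\le W-0.41c\le0.134$.

(b) Put $v=c^2-\mu=\dot Z$. Then $W=cv-\dot cZ$, $c\dot c=\frac12\dot v$ and
$\dot c^2=\frac23+\frac16\ddot v$. Integrating by parts,
\[
\av{Wc}=\tfrac32\av{v^2}\,,\qquad
\av{W^2}=\tfrac53\av{v^3}+\mu\av{v^2}+\tfrac23\av{Z^2}\,.
\]
Here $\av{v^2}=\frac13-\mu^2$ and $\av{v^3}=2\mu^3-\frac25\mu$, and Lemma
\ref{LMwirt} gives $\av{Z^2}\le\frac{\varpi^2}{4\pi^2}\av{v^2}$. Therefore
\begin{align*}
\av{h}&\le\frac53\av{v^3}+\Big(\mu+\frac{\varpi^2}{6\pi^2}-1.23\Big)\av{v^2}
+0.1681\mu\\
&\le0.013405-0.081812+0.076813<0.00841\,.
\end{align*}

(c) The cosine series of $c(\varpi\sigma)$ contains only odd modes. Let $c_1$
be the first and $c_2$ the sum of the others. By Parseval's identity,
$8\pi^2\vn{c_2}^2\le\frac23\varpi^2-\pi^2\mu<0.0736$. Hence
$\vn{c_2}^2<0.00094$, and $\vn{c_1}^2=\mu-\vn{c_2}^2>0.456$.
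\end{proof}

\section{Curvature estimates and global analysis}

\subsection{Elastic flow}

By \eqref{EQevofe}, the following estimate says that $K'<0$ along (FE). Note
that $3.98\pi<12.504$.

\begin{prop}
\label{PNfe}
Let $\gamma$ be admissible with $\omega=0$ and $0<K\le12.504$, and let
$F=k_{ss}+\frac12k^3$. Then
\[
E\int_\gamma kF\,ds<2L\int_\gamma F^2\,ds\,.
\]
\end{prop}
\begin{proof}
Suppose instead that
\begin{equation}
\label{EQcontra}
L\int_\gamma F^2\,ds\le\frac K{2L}\int_\gamma kF\,ds\,.
\end{equation}

\emph{Step 1: the amplitude.}
Let $R=\frac12(k_s^2+\frac14k^4)^{1/2}$. Since $(k_s^2+\frac14k^4)_s=2k_sF$,
the function $R$ is Lipschitz with $|R_s|\le\frac12|F|$. Our assumptions are
scale-invariant, so we may dilate until $R$ has mean one. Set
\[
f=LF\,,\qquad r=\sqrt R\,,\qquad \rho=R-1\,.
\]
For the rest of this proof, primes, norms without a subscript and integrals
without a domain refer to the variable $\sigma=s/L\in[0,1]$. Thus
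$\pi\vn\rho\le\vn{\rho'}\le\frac12\vn f$.

By \eqref{EQcontra} and Lemma \ref{LMquartic},
\[
0\le\int_\gamma kF\,ds=\tfrac12\vn k_4^4-\vn{k_s}_2^2\le0.0441\vn{k_s}_2^2\,.
\]
The left-hand inequality gives
$\frac32\vn{k_s}_2^2\le4\int_\gamma R^2\,ds=4L(1+\vn\rho^2)$. The right-hand
one and \eqref{EQcontra} then give
\[
\vn f^2\le\tfrac43\cdot0.0441\,K\,(1+\vn\rho^2)
\le0.7353\Big(1+\frac{\vn f^2}{4\pi^2}\Big)\,.
\]
As $\rho$ has mean zero, $\sup\rho^2\le\frac13\vn{\rho'}^2$. We conclude that
\begin{equation}
\label{EQapriori}
\vn f^2\le\tfrac34\,,\qquad \tfrac34\le R\le\tfrac54\,.
\end{equation}

\emph{Step 2: the phase.}
The point $(k/2r,\,k_s/2R)$ lies on the oval $X^4+Y^2=1$, which is regularly
parametrised by $(c,\dot c)$. Hence there is a smooth function $\psi(\sigma)$
with
\[
k=2r\,c(\psi)\,,\qquad k_s=2R\,\dot c(\psi)\,.
\]
From now on $c$, $\dot c$, $Z$, $W$, $g$ and $h$ are evaluated at $\psi$.
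Differentiating $R$ and these two relations, we find
\begin{equation}
\label{EQode}
R'=\tfrac12f\dot c\,,\qquad \psi'=Lr-\frac{fc}{4R}\,.
\end{equation}
Since $k_s$ vanishes at the ends, after a reflection we may assume that
$\psi(0)=0$ and $\psi(1)=j\varpi$ with $j\in\mathbb Z$. The curvature has a
zero because $\omega=0$, and $\psi'>0$ at every such zero. So $\psi$ meets an
odd multiple of $\varpi/2$, and can cross these values only upwards. Hence
$j\ge1$.

Now integrate $\psi'$, $c\psi'$ and $(4rZ)'$ using \eqref{EQode}. For the
second we use $\int c\psi'=0$ and $2L\int rc=\int_\gamma k\,ds=0$. For the
third we use $(4rZ)'=Lk^2-4\mu LR-fW/r$. The results are
\begin{equation}
\label{EQids}
L\int r=j\varpi+\frac14\int\frac{fc}R\,,\qquad
\int\frac{fc^2}R=0\,,\qquad
K=4\mu L^2+L\int\frac{fW}r\,.
\end{equation}
In these variables \eqref{EQcontra} reads
\begin{equation}
\label{EQcontra2}
\int fcr\ge\frac LK\vn f^2\,.
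\end{equation}
Also $c^2+\dot c^2\le\frac54$, so that
\begin{equation}
\label{EQprod}
\vn\rho\le\frac{\vn{\rho'}}{\pi}=\frac{\vn{f\dot c}}{2\pi}\,,\qquad
\vn{fc}^2+\vn{f\dot c}^2\le\frac54\vn f^2\,,\qquad
\frac{\vn{fc}\,\vn{f\dot c}}{2\pi}\le\frac{\vn f^2}{10}\,.
\end{equation}

\emph{Step 3: the length.}
The last identity in \eqref{EQids}, with \eqref{EQapriori} and Lemma
\ref{LMlemn}(a), gives $4\mu L^2-(1-\mu)L\le12.504$. Thus $L\le2.77$. Since
$\int r\le1$, the first identity gives $j\varpi\le L+\frac13\vn f<2\varpi$. So
$j=1$, and
\begin{equation}
\label{EQLlower}
L\ge\varpi+\frac14\int\frac{fc}R\,.
\end{equation}
We have $|R^{-1}-r|=|\rho|\big(R^{-1}+(1+r)^{-1}\big)\le1.87|\rho|$. By
\eqref{EQcontra2} and \eqref{EQprod}, the integral in \eqref{EQLlower} is
therefore at least $-0.187\vn f^2$. Hence
\begin{equation}
\label{EQL}
2.58\le L\le2.77\,.
\end{equation}

\emph{Step 4: the phase is almost linear.}
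The mean of $\psi'$ is $\varpi$, and $|r-1|\le|\rho|/1.866$. By \eqref{EQode}
and \eqref{EQprod},
\[
\vn{\psi'-\varpi}\le\vn{\psi'-L}\le0.24\vn{f\dot c}+\tfrac13\vn{fc}
\le\Big(\big(0.24^2+\tfrac19\big)\tfrac{15}{16}\Big)^{1/2}<0.4\,.
\]
This has two consequences. First, by Lemma \ref{LMlemn}(a) and (b),
\begin{equation}
\label{EQh}
\int h=\av h+\frac1\varpi\int(h-0.01)(\varpi-\psi')
\le0.00841+\frac{0.004}{\varpi}<0.01\,.
\end{equation}
Second, $\vn{\psi-\varpi\sigma}\le0.4/\pi<0.128$. As $|\dot c|\le1$, Lemma
\ref{LMlemn}(c) gives
\begin{equation}
\label{EQclose}
\vn{c-c_1}\le0.159\le0.24\vn{c_1}\,.
\end{equation}

\emph{Step 5: the lower bound for $K$.}
Let $a=2\mu\varpi=2.39628\ldots$ and $b=a+0.41L$, so that
$3.454\le b\le3.532$. Insert $L^2\ge2\varpi L-\varpi^2$ and \eqref{EQLlower}
into the last identity of \eqref{EQids}. This gives
\begin{equation}
\label{EQmain}
K-4\pi\ge\int fc\Big(\frac aR+\frac{Lg}r\Big)
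=b\int fcr+L\int f(W-0.41c)-\int fc\,m\rho\,,
\end{equation}
where
\[
m=\frac aR+\frac{Lg}{r(1+r)}+\frac b{1+r}\,.
\]
Here $0\le Lg\le1.505$, $m$ is decreasing in $r$, and $mR$ is increasing in
$r$. Evaluating at $R=\frac34$ and $R=\frac54$ we find $0<m\le6.02$ and
$3.78\le mR\le5.28$. In particular $|m-4.53/R|\le1$.

Write $\rho=\rho_1+\rho_2$, where $\rho_1$ is the component along
$\cos\pi\sigma$. Then $\vn{\rho_1}^2+4\vn{\rho_2}^2\le\vn{\rho'}^2/\pi^2$. Let
$\beta c$, $\beta\in\R$, be the orthogonal projection of $\rho_1$ onto the span
of $c$. We have $\vn{\beta c}\le\vn{\rho_1}$, and \eqref{EQclose} gives
$\vn{\rho_1-\beta c}\le0.24\vn{\rho_1}$. Using the second identity in
\eqref{EQids}, and then \eqref{EQprod},
\begin{align*}
\int fc\,m\rho
&=\int fc\Big(m-\frac{4.53}R\Big)\beta c+\int fc\,m(\rho_1-\beta c+\rho_2)\\
&\le\vn{fc}\big(2.45\vn{\rho_1}+6.02\vn{\rho_2}\big)\\
&\le\sqrt{2.45^2+3.01^2}\;\frac{\vn{fc}\,\vn{f\dot c}}{2\pi}
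\le0.39\vn f^2\,.
\end{align*}
By \eqref{EQcontra2} and \eqref{EQL}, the first term on the right of
\eqref{EQmain} is at least $0.71\vn f^2$. By \eqref{EQh}, the second is at
least $-0.277\vn f$. Altogether
\[
K-4\pi\ge0.32\vn f^2-0.277\vn f\ge-\frac{0.277^2}{1.28}>-0.06\,.
\]
Thus $K>12.506$, which is a contradiction.
\end{proof}

Next we record what happens when length stays bounded; compare \cite{DGNWW}.

\begin{lem}
\label{LMsubconv}
Suppose that $L$ is bounded along a solution to (FE). Then $T=\infty$, and
there are an integer $j\ge0$ and times $t_i\to\infty$ with
$K(t_i)\to4\pi j^2$ and $|e|E(t_i)\to4\pi\mu j^2$.
\end{lem}
\begin{proof}
Lemma \ref{LMbounds} applies because $E$ is non-increasing. By \eqref{EQevofe}
there are $t_i\to\infty$ with $\vn F_2(t_i)\to0$. After vertical translation
and reparametrisation with constant speed, a subsequence converges smoothly to
an admissible curve with $F=0$. If this is a segment we take $j=0$. Otherwise
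$k=\pm2r\,c(rs)$ for a constant $r>0$ with $rL=j\varpi$, $j\ge1$. Integrating
gives $|\cos\theta|=c^2(rs)$, with $\cos\theta$ of one sign. Thus $|e|=\mu L$
and $K=4\mu r^2L^2=4\pi j^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMfe}(i)]
By Proposition \ref{PNfe}, $K\le3.98\pi$ for all $t\in[0,T)$. Lemma
\ref{LMangle} shows that the curves are untwisted and that
$1-|e|/L\le2/\pi$. So $L$ is bounded, and Lemma \ref{LMsubconv} applies with
$j=0$. In particular $K\le\pi$ at some time, and Theorem \ref{TMww} finishes
the proof.
\end{proof}

For the counterexample we use the following barrier. The integral in its proof
is familiar from the study of elastic graphs \cite{DG}.

\begin{lem}
\label{LMbarrier}
An untwisted curve with $\max|\theta|=\pi/2$ has $|e|E\ge4\pi\mu$.
\end{lem}
\begin{proof}
Since $\cos\theta\ge0$, the Cauchy--Schwarz inequality gives
\[
\sqrt{|e|E}\ge\int_\gamma|\theta_s|\sqrt{\cos\theta}\,ds
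\ge2\int_0^{\pi/2}\sqrt{\cos\theta}\,d\theta=2\mu\varpi=\sqrt{4\pi\mu}\,.
\]
The last integral is evaluated by substituting $\cos\theta=c^2(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMfe}(ii)]
By scaling we take $|e|=\mu\varpi$. Let $\gamma_*$ be the untwisted equilibrium
with curvature $k_*=2c(s)$, $s\in[0,\varpi]$. It has $K=4\pi$ and energy
$E_*=4\pi\mu/|e|$. Its tangent angle is non-negative and has a unique,
non-degenerate maximum $\pi/2$ at $s=\varpi/2$.

Let $\mathcal V$ be the space of smooth, even, $2\varpi$-periodic functions,
with the inner product $(\cdot,\cdot)$ of $L^2(0,\varpi)$. By reflection
symmetry, $\gamma_v=\gamma_*+v\nu_*$ is admissible and untwisted for small
$v\in\mathcal V$. By \eqref{EQvar}, the linearisation of $F$ at $\gamma_*$ is
\[
\mathcal Jv=\big(\partial_s^2+\tfrac32k_*^2\big)(v_{ss}+k_*^2v)
+\big(k_*(k_*)_sv\big)_s+k_*(k_*)_{ss}v\,.
\]
This operator is self-adjoint and bounded below, and has discrete spectrum. The
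function $M(v)=\max_{\gamma_v}|\theta|$ is $C^1$ near $0$ in the $C^4$ norm.
With $\ell(v)=v_s(\varpi/2)$, we have
\begin{equation}
\label{EQtaylor}
\begin{aligned}
E(\gamma_v)&=E_*+(\mathcal Jv,v)+o\big(\vn v_{C^4}^2\big)\,,\\
K(\gamma_v)&=4\pi-E_*\,(k_*,v)+o\big(\vn v_{C^4}\big)\,,\\
M(v)&=\tfrac\pi2+\ell(v)+o\big(\vn v_{C^4}\big)\,.
\end{aligned}
\end{equation}

Using $(k_*)_s^2=4-\frac14k_*^4$ and $(k_*)_{ss}=-\frac12k_*^3$ we compute
\begin{equation}
\label{EQJk}
\mathcal Jk_*=20k_*-\tfrac94k_*^5\,,\qquad
(\mathcal Jk_*,k_*)=-\tfrac{32}5\mu\varpi<0\,.
\end{equation}
So $\mathcal J$ has a negative eigenvalue, in agreement with the instability
noted in \cite{DGNWW}. On the other hand, Lemma \ref{LMbarrier} says that the
critical point $v=0$ minimises $E$ on the hypersurface $\{M=\pi/2\}$. Hence
$(\mathcal Jv,v)\ge0$ on its tangent space $\ker\ell$. It follows that
$\mathcal J$ has exactly one negative eigenvalue $-\lambda$, that it is simple,
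and that a unit eigenfunction $\phi$ can be chosen with $\ell(\phi)>0$.

By \eqref{EQJk}, $k_*$ is not an eigenfunction, so $k_*$ and $\phi$ are
linearly independent. The functional $\ell$ is not bounded in $L^2$, so it is
independent of $(k_*,\cdot)$ and $(\phi,\cdot)$. We can therefore choose
$v_0\in\mathcal V$ with
\[
(k_*,v_0)=1\,,\qquad(\phi,v_0)=1\,,\qquad\ell(v_0)=-1\,.
\]
For small $\varepsilon>0$, \eqref{EQtaylor} shows that
$\gamma_0=\gamma_{\varepsilon v_0}$ is a graph with $K<4\pi$.

Let $v(t)=\exp(-t\mathcal J)v_0$. Then $v(t)-\exp(\lambda t)\phi$ is bounded in
$C^4$, so we can fix $t_1$ with $(\mathcal Jv(t_1),v(t_1))<0$ and
$\ell(v(t_1))>0$. For normal graphs over $\gamma_*$, the flow (FE) is, up to
reparametrisation, a smooth quasilinear parabolic equation on the circle
$\R/2\varpi\mathbb Z$ that preserves evenness. Its linearisation at zero is
$v_t=-\mathcal Jv$. By differentiable dependence on initial data, for small
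$\varepsilon$ the solution starting at $\varepsilon v_0$ exists on $[0,t_1]$,
and at time $t_1$ it equals $\varepsilon v(t_1)+o(\varepsilon)$ in $C^4$. By
\eqref{EQtaylor}, at that time
\[
E<E_*\qquad\text{and}\qquad\max|\theta|>\pi/2\,.
\]

The first inequality persists by \eqref{EQevofe}, and then the second persists
by Lemma \ref{LMbarrier}. So for $t\ge t_1$ the curve is not a graph, and
$K\ge\vn k_1^2>\pi^2$. If $L$ were bounded, Lemma \ref{LMsubconv} would apply.
But $K>\pi^2$ excludes $j=0$, and $E\le E(t_1)<E_*$ excludes $j\ge1$.
\end{proof}

\subsection{Curve diffusion flow}

The key estimate is the following.

\begin{prop}
\label{PNcd}
Let $\gamma$ be untwisted with $DE\le17/2$. Then
\[
\int_\gamma\big(3k^2k_s^2-2k_{ss}^2\big)\,ds
\le\frac2{17}E^2\int_\gamma k_s^2\,ds\,.
\]
\end{prop}
\begin{proof}
The integrand on the left is non-positive where $k=0$. It is therefore enough
to prove the inequality with both integrals restricted to the closure $J$ of a
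component of $\{k\ne0\}$. Set
\[
P=\int_Jk_s^2\,ds\,,\quad S=\int_Jk^6\,ds\,,\quad
q=\frac1S\int_Jk^2k_s^2\,ds\,,\quad p=\frac1E\int_Jk^2\,ds\,,\quad
\Theta=\int_J|k|\,ds\,.
\]
At each end of $J$ either $k$ or $k_s$ vanishes. Hence
$3qS=-\int_Jk^3k_{ss}\,ds$, and Cauchy--Schwarz gives
$\int_Jk_{ss}^2\,ds\ge9q^2S$. Thus
\begin{equation}
\label{EQarc}
\int_J\big(3k^2k_s^2-2k_{ss}^2\big)\,ds\le\varphi(q)S\,,\qquad
\varphi(q)=3q-18q^2\le\tfrac18\,.
\end{equation}
Since $\omega=0$, the curvature vanishes at one end of $J$ at least.

Suppose that it vanishes at both. Lemma \ref{LMwirt} with $u=w=k^2$ gives
$S\le4E^2P/\pi^2$. This suffices, as $1/(2\pi^2)<2/17$.

Otherwise $J$ contains an endpoint of $\gamma$. We apply Lemma \ref{LMwirt}
first with $u=w=k^2$, and then with $u=|k|^{5/2}$, $w=|k|$, to obtain
\begin{equation}
\label{EQtwo}
S\le\frac{16}{\pi^2}p^2E^2P\,,\qquad q\ge\frac{\pi^2}{25\Theta^2}\,.
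\end{equation}
As $16\cdot0.0725/\pi^2<2/17$, it remains to prove that
\begin{equation}
\label{EQgoal}
p^2\varphi(q)\le0.0725\,.
\end{equation}
For $p\le\frac34$ this follows from $\varphi\le\frac18$. Assume then that
$p>\frac34$.

On $J$, and also on the complementary arc $J^c$, the function $|\theta|$ runs
between $0$ and $\Theta$. In particular $p<1$. Let
$G(\Theta)=\int_0^\Theta\sqrt{1-\cos\theta}\,d\theta$. By Cauchy--Schwarz,
\[
G(\Theta)^2\le pE\int_J(1-\cos\theta)\,ds\,,\qquad
G(\Theta)^2\le(1-p)E\int_{J^c}(1-\cos\theta)\,ds\,.
\]
Dividing by $p$ and $1-p$ respectively and adding, we find
\[
G(\Theta)^2\le p(1-p)DE\le\tfrac{17}2\,p(1-p)<1.3^2\,.
\]
On $(0,2]$ we have $G(\Theta)=2\sqrt2(1-\cos\frac\Theta2)$, and
$G(\Theta)/\Theta^2$ is decreasing there. Since $G$ is increasing and
$G(2)>1.3$, it follows that $\Theta<2$ and $G(\Theta)\ge0.325\,\Theta^2$. Now
\eqref{EQtwo} gives
\[
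q\ge\frac{\kappa}{\sqrt{p(1-p)}}>\frac1{12}\,,\qquad\kappa=0.044\,,
\]
and $\varphi$ is decreasing beyond $\frac1{12}$.

Put $\xi=\sqrt{p/(1-p)}>\sqrt3$. The derivative of $\xi^3/(1+\xi^2)$ never
exceeds $\frac98$, so this function is at most $\frac98\xi-\frac38\sqrt3$ for
$\xi\ge\sqrt3$. Therefore
\begin{align*}
p^2\varphi(q)\le\frac{3\kappa\xi^3}{1+\xi^2}-18\kappa^2\xi^2
&\le\frac{27}8\kappa\xi-18\kappa^2\xi^2-\frac{9\sqrt3}8\kappa\\
&\le\frac{81}{512}-\frac{9\sqrt3}8\kappa<0.0725\,.
\end{align*}
This is \eqref{EQgoal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMclasses}]
(i) We may assume that $E>0$ at all times, since segments are stationary. The
quantity $\Phi=E^{-1}-\frac2{17}D$ is positive exactly when $DE<17/2$. While it
is positive, \eqref{EQevocd} and Proposition \ref{PNcd} give
\[
\Phi'=-\frac{E'}{E^2}+\frac2{17}\vn{k_s}_2^2\ge0\,.
\]
So $\Phi\ge\Phi(0)>0$ on $[0,T)$, and $E\le1/\Phi(0)$. As $L\le L_0$, Lemma
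\ref{LMbounds} gives $T=\infty$. By Lemma \ref{LMwirt} we have
$K\le L^3\vn{k_s}_2^2/\pi^2=-(L^4)'/(4\pi^2)$, so $K$ is integrable in time.
Hence $K<2\pi/9$ at some time, and Theorem \ref{TMww} applies.

(ii) As in the blow-up arguments for closed curves (see \cite{Chou}), we show
that length must decrease at a definite rate. Suppose first that $\omega\ne0$.
The mean $\bar k$ of the curvature then satisfies $|\bar k|\ge\pi/L$. Since
$\sin\theta$ vanishes at both ends, $\int_\gamma k\cos\theta\,ds=0$. So by
Lemma \ref{LMwirt},
\[
\frac{\pi^2|e|^2}{L^2}\le\bar k^2|e|^2
=\Big(\int_\gamma(\bar k-k)\cos\theta\,ds\Big)^2
\le\frac{L^3}{\pi^2}\vn{k_s}_2^2\,.
\]
If $\omega=0$, Lemmas \ref{LMwirt} and \ref{LMangle} give
$\vn{k_s}_2^2\ge\pi^2K/L^3\ge2\pi^4/L^3$. In both cases
$\vn{k_s}_2^2\ge\pi^4|e|^2/L^5$, that is, $(L^6)'\le-6\pi^4|e|^2$. The bound on
$T$ follows because $L\ge|e|$.
\end{proof}

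We now identify $\SK$.

\begin{lem}
\label{LMK}
Let $\alpha\in(0,1)$.

(a) The least value of $K$ among admissible curves with $\omega\ne0$ and
$|e|/L=\alpha$ is attained, and equals $\SK(\alpha)$.

(b) $\SK(\alpha)$ is non-decreasing, exceeds $\pi^2$, and tends to $\pi^2$ as
$\alpha\to0$.

(c) $(1-\alpha)\SK(\alpha)$ is non-increasing, lies in $(8,\pi^2]$, and tends
to $8$ as $\alpha\to1$.

(d) $\SK(\frac13)\le\frac54\pi^2$.
\end{lem}
\begin{proof}
(a) If $\omega\ne0$, then $\theta$ covers an interval $[j\pi,(j+1)\pi]$. For
each $a\in[0,1]$,
\[
I(a)^2\le\Big(\int_\gamma|k|\sqrt{1-a\cos\theta}\,ds\Big)^2
\le E\,(L-a|e|)=K(1-a\alpha)\,.
\]
Hence $K\ge\SK(\alpha)$.

Since $I'(0)=0$ and $I'(a)\to-\infty$ as $a\to1$, the maximum defining
$\SK(\alpha)$ is attained at neither endpoint. At a maximiser $a\in(0,1)$ we
have $-2I'(a)/I(a)=\alpha/(1-a\alpha)$. Consider the curve with
$\theta_s=\sqrt{1-a\cos\theta}$, $0\le\theta\le\pi$. Its horizontal
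displacement is $X=-2I'(a)$, and its length satisfies $L-aX=I(a)$. Thus
$X=\alpha L$. Its energy is $I(a)$, so $K=I(a)^2/(1-a\alpha)=\SK(\alpha)$.
Finally $k_s=\frac a2\sin\theta$ vanishes at both ends, so the curve is
admissible after dilation and translation.

(b), (c) We have $I(a)\le I(0)=\pi$ and $I(1)^2=8$. The strict inequalities
hold because $a=0$ and $a=1$ are not maximisers. For fixed $a$, the factor
$1/(1-a\alpha)$ is non-decreasing in $\alpha$, and it tends to $1$ uniformly in
$a$ as $\alpha\to0$. The factor $(1-\alpha)/(1-a\alpha)$ is non-increasing in
$\alpha$ and at most $1$, and it tends to $0$ locally uniformly in $a\in[0,1)$
as $\alpha\to1$. The remaining claims follow.

(d) By Cauchy--Schwarz,
\[
I(a)^2\le\int_0^\pi\big(1-\tfrac35\cos\theta\big)\,d\theta
\int_0^\pi\frac{1-a\cos\theta}{1-\frac35\cos\theta}\,d\theta
=\frac{5\pi^2}4\Big(1-\frac a3\Big)\,.\qedhere
\]
\end{proof}

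\begin{proof}[Proof of Theorem \ref{TMcd} and Corollary \ref{CYcd}]
Let $\gamma_0$ satisfy \eqref{EQhyp} and put $\alpha=|e|/L_0$. If $\alpha=1$
then $\gamma_0$ is a segment, so assume $\alpha<1$. Lemma \ref{LMK}(a) gives
$\omega=0$, and Lemma \ref{LMK}(c) gives
$DE=(1-\alpha)K<(1-\alpha)\SK(\alpha)\le\pi^2$. By Lemma \ref{LMangle},
$\gamma_0$ is untwisted and $K\ge2\pi^2(1-\alpha)$.

If $\alpha\le\frac13$, this would give
$K\ge\frac43\pi^2>\SK(\frac13)\ge\SK(\alpha)$, contrary to \eqref{EQhyp}. So
$\alpha>\frac13$, and
\[
DE<(1-\alpha)\SK(\alpha)\le\tfrac23\SK(\tfrac13)\le\tfrac56\pi^2<\tfrac{17}2\,.
\]
The solution straightens by Theorem \ref{TMclasses}(i).

To locate the limit, recall that $\gamma^2$ denotes the second coordinate of
$\gamma$. The endpoints move vertically, so
\[
\frac d{dt}\int_\gamma\gamma^2\cos\theta\,ds
=\int_\gamma\IP{\partial_t\gamma}{\nu}\,ds=-\int_\gamma k_{ss}\,ds=0\,.
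\]
On a segment at height $y$ the conserved integral equals $y|e|$. This proves
Theorem \ref{TMcd}(i).

For Theorem \ref{TMcd}(ii), apply Theorem \ref{TMclasses}(ii) to the minimiser
in Lemma \ref{LMK}(a). Corollary \ref{CYcd} follows from Theorem \ref{TMcd} and
Lemma \ref{LMK}(b), (c).
\end{proof}

\end{document}
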